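\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Jc}{J^{\mathrm{c}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rt}{R_{\mathrm{t}}}
\newcommand{\Rc}{R_{\mathrm{c}}}
\newcommand{\Rf}{R_{\mathrm{f}}}

\begin{document}

\title{Encoding Tasks, Listsize Capacity, and the\\
Csisz\'ar--Narayan Factorization Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decoder must list every source sequence or message that is consistent with
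its observations, and the $\rho$-th moment of the length of the list must tend
to one. The best rate is limited by Arimoto's conditional R\'enyi entropy for
sources and by the cutoff rate for channels. We study when these limits are
attained, and we prove single-letter necessary conditions that apply to all
discrete memoryless sources and channels and to all $\rho>0$. For almost every
channel with any given pattern of zeros the condition is also sufficient: the
listsize capacity equals the cutoff rate if, and only if, the channel law
factorizes on an optimal set of inputs. This is the criterion that Csisz\'ar
and Narayan conjectured for the zero-undetected-error capacity. It also
determines whether feedback increases the listsize capacity, for almost every
channel of positive zero-error capacity. For the encoding of tasks it follows,
under a mild degree condition, that withholding the side-information from the
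encoder almost always costs rate unless the support of the source is acyclic.
The assumption $\rho>0$ is essential. We show that on certain noisy
typewriters the listsize capacity is below the cutoff rate for every $\rho>0$,
whereas the zero-undetected-error capacity equals the Shannon capacity.
\end{abstract}

\begin{IEEEkeywords}
Cutoff rate, feedback, listsize capacity, R\'enyi entropy, side-information,
tasks, zero-undetected-error capacity.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}
Let $\{(X_i,Y_i)\}$ be IID according to a probability mass function (PMF) $P$
on a finite set $\X\times\Y$, with positive marginals. We think of $X_i$ as a
task and of $Y_i$ as side-information. The tasks $X^n$ are described at rate
$R$, and since no required task may be left undone, the performer carries out
every sequence of tasks that it cannot rule out. Fix $\rho>0$ and write
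\begin{equation}
\alpha=\frac{1}{1+\rho}.
\end{equation}
Bunte and Lapidoth~\cite{tasks} treated the case where both parties know
$Y^n$. They showed that the threshold rate for driving the $\rho$-th moment of
the number of performed sequences to one is Arimoto's conditional R\'enyi
entropy~\cite{arimoto}
\begin{equation}
H_\alpha(X|Y)=\frac1\rho\log\sum_{y}\Bigl(\sum_x P(x,y)^\alpha\Bigr)^{1+\rho}.
\end{equation}
(All our logarithms are natural.)

Suppose now that only the performer knows $Y^n$. The encoder is a mapping
$f_n\colon\X^n\to\{1,\ldots,\lfloor e^{nR}\rfloor\}$, and the performed
sequences form the list
\begin{equation}
\mathcal{L}=\{x^n: f_n(x^n)=f_n(X^n),\ P^n(x^n,Y^n)>0\}.
\end{equation}
Let $\Rt$ be the infimum of the rates at which $\E[|\mathcal{L}|^\rho]\to1$ is
possible. Then $\Rt\geq H_\alpha(X|Y)$, and the Slepian--Wolf theorem suggests
asking whether equality holds.

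The answer involves the zeros of $P$. For a nonnegative matrix $w$ on
$\X\times\Y$ let $\N(x)=\{y:w(x,y)>0\}$ and $\N(S)=\bigcup_{x\in S}\N(x)$. The
\emph{support graph} is the bipartite graph that joins each $x$ to $\N(x)$. A
set $S\subseteq\X$ is \emph{connected} or \emph{acyclic} if the subgraph on
$S\cup\N(S)$ is. It is \emph{factorizable} if there are positive functions $a$
and $b$ with
\begin{equation}
\label{eq:fact}
w(x,y)=a(x)b(y),\quad x\in S,\ y\in\N(x).
\end{equation}
Acyclic sets are factorizable. The words ``almost every'' will refer to
Lebesgue measure on the sources or channels that have a given support graph,
with $\rho$ held fixed. In our first result $w=P$, and
\begin{equation}
B(x|y)=\frac{P(x,y)^\alpha}{\sum_{x'}P(x',y)^\alpha}.
\end{equation}

\begin{theorem}
\label{thm:tasks}
Let $\rho>0$.
\begin{enumerate}
\item If $\X$ is factorizable, then $\Rt=H_\alpha(X|Y)$.
\item If $\Rt=H_\alpha(X|Y)$, then there are nonnegative functions
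$g_1,\ldots,g_k$ on $\X$ that sum to one such that each support $S_j=\supp(g_j)$
is connected and factorizable, and $y\mapsto\sum_x g_j(x)B(x|y)$ is constant on
$\N(S_j)$.
\item Fix a support graph with $|\N(x)|\geq2$ for all $x$. For almost every
source, $\Rt=H_\alpha(X|Y)$ if, and only if, this graph is acyclic.
\end{enumerate}
\end{theorem}

The corresponding question for channels is older, and it is the subject of our
main result. A uniformly drawn message is sent over a discrete memoryless
channel $W$ from $\X$ to $\Y$, and the decoder lists all the messages that
could have produced the output. The \emph{listsize capacity} $C_\ell$ is the
supremum of the rates at which the $\rho$-th moment of the length of this list
can tend to one~\cite{acz,telatar,feedback}. It does not exceed the
\emph{cutoff rate} $\Rc=\Rc(\X)$~\cite{arikan,telatar}, where for nonempty
$S\subseteq\X$
\begin{equation}
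\Rc(S)=\max_{p}\,-\frac1\rho\log\sum_y\Bigl(\sum_{x\in S}
p(x)W(y|x)^\alpha\Bigr)^{1+\rho},
\end{equation}
the maximum being over PMFs on $S$. If we only ask that the list be a
singleton with probability tending to one, then we obtain the
\emph{zero-undetected-error capacity} $C_{\textnormal{0-u}}$~\cite{forney},
which does not exceed the Shannon capacity $C$. This problem plays the role of
the case $\rho=0$.

Take $w(x,y)=W(y|x)$. Pinsker and Sheverdyaev~\cite{pinsker} proved that
$C_{\textnormal{0-u}}=C$ when $\X$ is acyclic. Csisz\'ar and Narayan~\cite{cn}
showed that it suffices that some capacity-achieving set of inputs be
factorizable, and they conjectured that this is also necessary.
Telatar~\cite{telatar} proved the sufficiency for $\rho>0$:
\begin{equation}
\label{eq:telatar}
C_\ell\geq\Rc(S)\quad\text{for every factorizable $S$.}
\end{equation}
Necessity is harder, because the known expressions for $C_\ell$ and
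$C_{\textnormal{0-u}}$ are not single-letter~\cite{acz,telatar}. The improved
converses that we know of concern special channels, such as those of low
noise~\cite{sperner}.

Our converse applies to every channel. It is stated in terms of a fractional
packing of factorizable subchannels. Let
\begin{equation}
\label{eq:Rf}
\Rf=\log\max_{\omega}\sum_{S}\omega_S\,e^{\Rc(S)},
\end{equation}
where $S$ ranges over the nonempty factorizable sets, and where the weights
$\omega_S\geq0$ satisfy $\sum_{S:y\in\N(S)}\omega_S\leq1$ for every $y$.

\begin{theorem}
\label{thm:channels}
Let $\rho>0$.
\begin{enumerate}
\item Every channel satisfies $\Rf\leq\Rc$. If $\Rf<\Rc$, then $C_\ell<\Rc$.
\item Fix any support graph. For almost every channel the following are
equivalent:
\begin{enumerate}
\item $C_\ell=\Rc$;
\item $\Rc(S)=\Rc$ for some factorizable $S$;
\item $\Rc(S)=\Rc$ for some acyclic $S$.
\end{enumerate}
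\end{enumerate}
\end{theorem}

For positive moments the Csisz\'ar--Narayan criterion is thus correct outside
a null set. Bunte and Lapidoth~\cite{feedback} proved that the listsize
capacity with feedback equals $\Rc$ whenever the zero-error capacity is
positive. This gives the following.

\begin{corollary}
Let $\rho>0$. For almost every channel of positive zero-error capacity,
feedback increases the listsize capacity if, and only if, no acyclic set $S$
satisfies $\Rc(S)=\Rc$.
\end{corollary}

Our last result shows that positive moments behave differently from the case
$\rho=0$, already for a textbook channel. The \emph{noisy typewriter} has
$\X=\Y=\mathbb{Z}_m$, $W(x|x)=1-\epsilon$, and $W(x+1|x)=\epsilon$, where
$m\geq3$ and $0<\epsilon<1$. Let $h$ denote the binary entropy function.

\begin{theorem}
\label{thm:typewriter}
For the noisy typewriter the following hold.
\begin{enumerate}
\item If $\epsilon\neq1/2$, then $C_\ell<\Rc$ for every $\rho>0$.
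\item If $m\geq6$ is composite, then
$C_{\textnormal{0-u}}=C=\log m-h(\epsilon)$ for all $\epsilon$ in a
neighborhood of $1/2$.
\end{enumerate}
\end{theorem}

For $\epsilon\neq1/2$ the matrix $W$ is invertible, so only the uniform input
achieves $C$, and $\X$ is not factorizable. The second part therefore
contradicts the conjecture in its original form.

We do not obtain a formula for $C_\ell$ or $\Rt$ when the R\'enyi limit is
missed. Nor do we decide all the channels in the exceptional null set, or
characterize the equality $C_{\textnormal{0-u}}=C$.

All the converses rest on one structural statement,
Proposition~\ref{prop:rigid}. Its proof starts by revealing a few randomly
chosen code symbols, which makes the posterior of a sparse set of other symbols
nearly a product. This is a variant of the pinning lemma of
Montanari~\cite{montanari} and of Raghavendra and Tan~\cite{rt}. A perturbation
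of the noise then restricts the marginals of this posterior. If their supports
are not factorizable, then the characteristic function of the log-likelihood is
exponentially small on an interval, by the contraction argument familiar from
local limit theorems for Markov chains. But an optimal code makes the same
function subexponential in a complex strip, and the two bounds are
incompatible. The codes for Theorem~\ref{thm:typewriter} are superposition
codes with several layers. Such codes were used for mismatched decoding by
Somekh-Baruch~\cite{somekh} and by Scarlett, Martinez, and Guill\'en i
F\`abregas~\cite{scarlett}.

Section~\ref{sec:notation} fixes notation and states
Proposition~\ref{prop:rigid}, which is proved in Section~\ref{sec:rigid}.
Sections~\ref{sec:tasks}, \ref{sec:channels}, and~\ref{sec:typewriter} contain
the proofs of the three theorems.

\section{Notation and Preliminaries}
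\label{sec:notation}
We use the basic facts about types from~\cite[Chapter~2]{ck}. For a PMF $p$ and
a channel $V$ we write $pV$ for the output PMF. A superscript $n$ on a function
of letters denotes its product extension. For $J\subseteq\{1,\ldots,n\}$ we
write $X_J=(X_i)_{i\in J}$.

The \emph{imbalance} of a cycle $x_1,y_1,\ldots,x_r,y_r,x_{r+1}=x_1$ of the
support graph is $\sum_i\log\bigl(w(x_i,y_i)/w(x_{i+1},y_i)\bigr)$. A set $S$
is factorizable if, and only if, every cycle with inputs in $S$ has imbalance
zero. (Solve~\eqref{eq:fact} on a spanning forest.) For almost every source or
channel no cycle has imbalance zero, and then the factorizable sets are exactly
the acyclic ones.

Let $w$ have no zero row, and let $Q$ be a positive PMF on $\Y$. Define
\begin{align}
\kappa(x)&=\sum_y w(x,y)^\alpha Q(y)^{1-\alpha},\\
V(y|x)&=w(x,y)^\alpha Q(y)^{1-\alpha}/\kappa(x).
\end{align}
A \emph{tile} is a PMF $p$ on $\X$ whose support $S$ is connected and
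factorizable and for which
\begin{equation}
\label{eq:tile}
pV=Q\bigl(\cdot\,\big|\,\N(S)\bigr).
\end{equation}

Let $\A$ be a nonempty finite family of words in $\X^n$, all of the same type,
with repetitions allowed. Put $\kappa(\A)=\sum_{x^n\in\A}\kappa^n(x^n)$ and
\begin{align}
Z_t(y^n)&=\sum_{x^n\in\A:\,w^n(x^n,y^n)>0}w^n(x^n,y^n)^t,\\
\Gamma(\A)&=\sum_{y^n}Z_1(y^n)Z_0(y^n)^\rho.
\end{align}
Since $Z_0$ is the length of the list, $\Gamma$ is an unnormalized list moment.
Let $X^n$ be uniform on $\A$, and let $Y^n$ be the output of $V^n$. On the
support of $Y^n$ define
\begin{equation}
F=\frac{P_{Y^n}}{Q^n}=\frac{Z_\alpha}{\kappa(\A)(Q^n)^{\alpha}},\qquad
G=\frac{Z_1Z_0^\rho}{Z_\alpha^{1+\rho}}.
\end{equation}
H\"older's inequality gives $G\geq1$, and substitution gives
\begin{equation}
\label{eq:basic}
\frac{\Gamma(\A)}{\kappa(\A)^{1+\rho}}
=\E\bigl[F(Y^n)^\rho G(Y^n)\bigr]\geq e^{\rho D(P_{Y^n}\|Q^n)}\geq1,
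\end{equation}
where we used Jensen's inequality. This yields the two R\'enyi limits. The next
proposition describes the families for which it is nearly tight.

\begin{proposition}
\label{prop:rigid}
For infinitely many $n$ let $\A_n$ be a family as above, of type
$P_n\to\bar P$. Suppose that
\begin{equation}
\label{eq:hyp}
\Gamma(\A_n)\leq e^{n\delta_n}\kappa(\A_n)^{1+\rho},\quad\delta_n\to0.
\end{equation}
Then $\bar PV=Q$, and $\bar P$ is a convex combination of finitely many tiles.
\end{proposition}

\section{Proof of Proposition~\ref{prop:rigid}}
\label{sec:rigid}
Let $(X^n,Y^n)$, $F$, and $G$ correspond to $\A_n$. By~\eqref{eq:basic} we have
$\delta_n\geq0$ and
\begin{equation}
\label{eq:moment}
\E\bigl[F(Y^n)^\rho\bigr]\leq\E\bigl[F(Y^n)^\rho G(Y^n)\bigr]\leq e^{n\delta_n}.
\end{equation}
Moreover, $nD(P_nV\|Q)\leq D(P_{Y^n}\|Q^n)\leq n\delta_n/\rho$, so
$\bar PV=Q$.

\subsection{Pinning}
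Let $J$ and $K$ be uniformly random disjoint subsets of $\{1,\ldots,n\}$ of
sizes $j$ and $k$, independent of $(X^n,Y^n)$, and let
$\Omega=(J,K,Y_{\Jc},X_K)$. Information quantities are conditional on $(J,K)$.
The following lemma is proved in the Appendix.

\begin{lemma}
\label{lem:pin}
For every $\eta>0$ there is a constant $c>0$, depending only on $\eta$ and the
alphabets, such that for all large $n$ one can choose $j\geq cn$ and $k$ with
\begin{align}
I(X_J;X_K|Y^n)&\leq\eta j,\label{eq:pin1}\\
\sum_{i\in J}H(X_i,Y_i|\Omega)-H(X_J,Y_J|\Omega)&\leq\eta j.\label{eq:pin2}
\end{align}
\end{lemma}

The left side of~\eqref{eq:pin2} is the conditional relative entropy between a
joint law and the product of its marginals. By data processing, \eqref{eq:pin2}
therefore also holds for $X_J$ alone and for $Y_J$ alone.

Fix $\eta$, choose $j$ and $k$ as in the lemma, and for $i\in J$ let $p_i$ be
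the conditional PMF of $X_i$ given $\Omega$. The next two subsections show that
these random PMFs are close to mixtures of tiles.

\subsection{Perturbing the Noise}
Let $\beta=1/\min_yQ(y)$. For a PMF $p$ on $\X$ let $r=pV/Q$, so that
$0\leq r\leq\beta$, and let $\bar r(x)=\sum_yV(y|x)r(y)$. Define
\begin{align}
v(p)&=\sum_{x,y}p(x)V(y|x)\bigl(r(y)-\bar r(x)\bigr)^2,\\
V_p(y|x)&=V(y|x)\bigl[1+\theta\bigl(r(y)-\bar r(x)\bigr)\bigr],
\end{align}
where $\theta=1/(2\beta(2+1/\rho))$. Then $V_p$ is a channel with the same
zeros as $V$. Bounding relative entropy by $\chi^2$-divergence gives
\begin{equation}
\label{eq:cost}
D(V_p\|V|p)\leq\theta^2v(p).
\end{equation}
Also,
\begin{align}
&D(pV_p\|Q)-D(pV\|Q)\notag\\
&\quad\geq\theta\sum_{x,y}p(x)V(y|x)\bigl(r(y)-\bar r(x)\bigr)\log r(y)
\geq\frac{\theta}{\beta}v(p).\label{eq:gain}
\end{align}
The first inequality drops the term $D(pV_p\|pV)$. The second holds because the
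sum over $y$ is a covariance of $r$ and $\log r$, and the logarithm has slope
at least $1/\beta$ on $(0,\beta]$.

Define a new output $\tilde Y^n$ as follows. Set $\tilde Y_{\Jc}=Y_{\Jc}$, and,
given $(X^n,\Omega)$, draw the $\tilde Y_i$ for $i\in J$ independently from
$V_{p_i}(\cdot|X_i)$. Put
\begin{equation}
\Delta=\E\Bigl[\sum_{i\in J}v(p_i)\Bigr],
\end{equation}
and let $d=D(P_{Y^n}\|Q^n)$ and $\tilde d=D(P_{\tilde Y^n}\|Q^n)$. The
estimates below are made for each value of $(J,K)$ and then averaged.

By~\eqref{eq:cost} and data processing,
$D(P_{\tilde Y^n}\|P_{Y^n})\leq\theta^2\Delta$. The variational formula for
relative entropy and~\eqref{eq:moment} then give
$\rho\E[\log F(\tilde Y^n)]\leq\theta^2\Delta+n\delta_n$. Hence
\begin{align}
\tilde d&=D(P_{\tilde Y^n}\|P_{Y^n})+\E[\log F(\tilde Y^n)]\notag\\
&\leq(1+1/\rho)\theta^2\Delta+n\delta_n/\rho.\label{eq:dupper}
\end{align}

For a lower bound, note that conditioning on $X_K$ turns $d$ into
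$d+I(X_K;Y^n)$, and likewise for $\tilde d$. Expand both conditional relative
entropies by the chain rule. The terms for $\Jc$ agree. The term for
$\tilde Y_J$ is at least $\E[\sum_iD(p_iV_{p_i}\|Q)]$, and by~\eqref{eq:pin2}
the term for $Y_J$ is at most $\E[\sum_iD(p_iV\|Q)]+\eta j$. Thus
by~\eqref{eq:gain}
\begin{equation}
\label{eq:dlower}
\tilde d+I(X_K;\tilde Y^n)-d-I(X_K;Y^n)\geq\theta\Delta/\beta-\eta j.
\end{equation}
Next, $I(X_K;\tilde Y_J|X_J,Y_{\Jc})\leq\theta^2\Delta$ by~\eqref{eq:cost}, as
we see by using $\prod_{i\in J}V(\cdot|X_i)$ as a reference law. Therefore
\begin{align}
I(X_K;\tilde Y^n)&\leq I(X_K;X_J,Y_{\Jc})+\theta^2\Delta\notag\\
&\leq I(X_K;Y^n)+I(X_K;X_J|Y^n)+\theta^2\Delta\notag\\
&\leq I(X_K;Y^n)+\eta j+\theta^2\Delta,\label{eq:leak}
\end{align}
where the last step is~\eqref{eq:pin1}. Combining
\eqref{eq:dupper}--\eqref{eq:leak} with $d\geq0$ and the choice of $\theta$
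gives
\begin{equation}
\label{eq:flat}
\frac{\Delta}{j}\leq\frac{2\beta}{\theta}
\Bigl(2\eta+\frac{\delta_n}{\rho c}\Bigr).
\end{equation}

\subsection{Cancellation}
Fix a connected set $S$ that is not factorizable, and write
$\lambda(p)=\min_{x\in S}p(x)$. For real $\tau$ let
$V^{(\tau)}(y|x)=V(y|x)w(x,y)^{\ii\tau}$, which is read as zero when
$w(x,y)=0$.

\begin{lemma}
\label{lem:contract}
There are $\sigma<1$ and a compact interval $I\subset(0,\infty)$ of positive
length such that, for all $\tau\in I$, all PMFs $(p_i)_{i\in J}$, and all
$g\colon\X^J\to\mathbb{C}$,
\begin{multline}
\label{eq:contract}
\sum_{y_J}\Bigl|\sum_{x_J}g(x_J)\prod_{i\in J}p_i(x_i)V^{(\tau)}(y_i|x_i)\Bigr|\\
\leq\|g\|_\infty\exp\Bigl(-(1-\sigma)\sum_{i\in J}\lambda(p_i)\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
Some cycle with inputs in $S$ has imbalance $\xi>0$. Take
$I=[\pi/(2\xi),\pi/\xi]$. Let $X$ have the uniform PMF $u$ on $S$, let $Y$ be
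the output of $V$, and define $T_\tau\colon L^2(u)\to L^2(uV)$ by
\begin{equation}
(T_\tau g)(y)=\E\bigl[g(X)w(X,y)^{\ii\tau}\,\big|\,Y=y\bigr].
\end{equation}
Its norm is at most one. If it equals one, then for some $g\neq0$ the value
$g(x)w(x,y)^{\ii\tau}$ depends only on $y$, for $x\in S$ and $y\in\N(x)$. Since
$S$ is connected, $g$ then has no zeros on $S$, and going around the cycle
gives $e^{\ii\tau\xi}=1$. This is false on $I$. By compactness,
$\|T_\tau\|\leq\sigma<1$ on $I$.

Write $p_i=\lambda(p_i)u+p_i'$, where $p_i'$ is nonnegative and has mass
$1-\lambda(p_i)$. Expand the product in~\eqref{eq:contract} according to the
set $J'$ of coordinates at which $u$ is chosen, and take the sums over $J'$ and
$x_{J\setminus J'}$ outside the absolute value. For fixed $x_{J\setminus J'}$
and $y_{J\setminus J'}$, the sum over $y_{J'}$ yields the $L^1$-norm of
$T_\tau^{\otimes J'}$ applied to a section of $g$. This is at most the
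$L^2$-norm, and hence at most $\sigma^{|J'|}\|g\|_\infty$. Summing gives the
bound $\|g\|_\infty\prod_i(\sigma\lambda(p_i)+1-\lambda(p_i))$, which
implies~\eqref{eq:contract}.
\end{proof}

We now show that the log-likelihood $\ell=\log w^n(X^n,Y^n)$ fluctuates little
given $Y^n$. For a fixed $y^n$ let $\Lambda$ be the conditional cumulant
generating function of $\ell-\E[\ell|y^n]$. It is convex and nonnegative, and
$\Lambda(0)=0$. Since $\E[e^{t\ell}|y^n]=Z_{\alpha+t}/Z_\alpha$ and
$1-\alpha=\rho\alpha$,
\begin{equation}
\log G(y^n)=\Lambda(1-\alpha)+\rho\Lambda(-\alpha).
\end{equation}
Let $s=\alpha(1-\alpha)$. For $0\leq t\leq s$ convexity gives
$\Lambda(t)\leq\alpha\Lambda(1-\alpha)$ and
$\Lambda(-t)\leq\alpha\rho\Lambda(-\alpha)$. Thus
\begin{equation}
\label{eq:mgf}
\E[e^{t\ell}|y^n]\,\E[e^{-t\ell}|y^n]\leq G(y^n)^\alpha,\quad|t|\leq s.
\end{equation}
By H\"older's inequality, \eqref{eq:moment}, and $\E[1/F]\leq1$,
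\begin{equation}
\label{eq:Galpha}
\E[G^\alpha]\leq\E[F^\rho G]^\alpha\,\E[1/F]^{1-\alpha}\leq e^{n\delta_n}.
\end{equation}

Define $\gamma$ by $2\gamma j=\E[\sum_{i\in J}\lambda(p_i)]$. We claim that, as
$n\to\infty$ with $\eta$ fixed,
\begin{equation}
\label{eq:gamma}
\gamma\leq\frac{4\sqrt\eta}{1-\sigma}+o(1).
\end{equation}
We may assume that $\gamma\geq4\sqrt\eta$. Let
\begin{equation}
\iota=\log\frac{P_{X_J|\Omega}(X_J|\Omega)}{\prod_{i\in J}p_i(X_i)},
\end{equation}
and let $\mathcal{E}$ be the event that $\sum_i\lambda(p_i)\geq\gamma j$ and
$\iota\leq j\sqrt\eta$. The first condition has probability at least $\gamma$,
because $0\leq\lambda\leq1$. By~\eqref{eq:pin2} we have $\E[\iota]\leq\eta j$,
and $\E[e^{-\iota}]\leq1$, so $\E[\max(\iota,0)]\leq\eta j+1$. For large $n$
the second condition thus fails with probability at most $2\sqrt\eta$, and
$\Pr(\mathcal{E})\geq2\sqrt\eta$.

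Consider the entire function
\begin{equation}
\varphi(z)=\E\Bigl[\E\bigl[1_{\mathcal{E}}e^{\ii z\ell}\big|Y^n\bigr]\,
\E\bigl[1_{\mathcal{E}}e^{-\ii z\ell}\big|Y^n\bigr]\Bigr].
\end{equation}
It satisfies $\varphi(0)\geq\Pr(\mathcal{E})^2\geq4\eta$. By~\eqref{eq:mgf}
and~\eqref{eq:Galpha},
\begin{equation}
\label{eq:strip}
|\varphi(z)|\leq e^{n\delta_n},\quad|\operatorname{Im}z|\leq s.
\end{equation}
For real $\tau$, we bound one factor by one and apply Jensen's inequality to
the other:
\begin{equation}
|\varphi(\tau)|\leq\E\Bigl[\bigl|\E\bigl[1_{\mathcal{E}}e^{\ii\tau\ell}
\big|\Omega,Y_J\bigr]\bigr|\Bigr].
\end{equation}
Given $(X^n,\Omega)$, the outputs $Y_J$ are produced from $X_J$ by $V$. For
each value of $\Omega$, the average over $Y_J$ is therefore the left side
of~\eqref{eq:contract} with
\begin{equation}
g(x_J)=1_{\mathcal{E}}\,e^{\iota}\,
\E\Bigl[\prod_{i\notin J}w(X_i,Y_i)^{\ii\tau}\Bigm|X_J=x_J,\Omega\Bigr].
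\end{equation}
Here $1_{\mathcal{E}}$ and $\iota$ are evaluated at $(x_J,\Omega)$, and $g=0$
where $x_J$ has conditional probability zero. The function $g$ is bounded by
$e^{j\sqrt\eta}$, and it vanishes unless $\sum_i\lambda(p_i)\geq\gamma j$.
Hence
\begin{equation}
\label{eq:small}
|\varphi(\tau)|\leq e^{j(\sqrt\eta-(1-\sigma)\gamma)},\quad\tau\in I.
\end{equation}

Remove the segment $I$ from the rectangle $|\operatorname{Re}z|<2\max I$,
$|\operatorname{Im}z|<s$. The harmonic measure $\nu$ of $I$ in this domain, seen
from the origin, is positive and does not depend on $n$. By the two-constants
theorem~\cite[Section~4.3]{ransford}, $\log|\varphi(0)|$ is at most $\nu$ times
a bound for $\log|\varphi|$ on $I$, plus $1-\nu$ times a bound on the rest of
the boundary. So~\eqref{eq:strip} and~\eqref{eq:small} give
\begin{equation}
\log(4\eta)\leq\nu j\bigl(\sqrt\eta-(1-\sigma)\gamma\bigr)+n\delta_n.
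\end{equation}
Since $j\geq cn$, this proves~\eqref{eq:gamma}.

\subsection{Passing to the Limit}
Consider the law of $p_i$ for a uniformly chosen $i\in J$. Its mean is $P_n$.
Let $n\to\infty$ and then $\eta\to0$ along subsequences on which this law
converges weakly. We obtain a random PMF $p$ with mean $\bar P$. The functions
$v$ and $\lambda$ are continuous and nonnegative. By~\eqref{eq:flat}
and~\eqref{eq:gamma}, almost surely $v(p)=0$ and $\supp(p)$ contains no
connected set that is not factorizable.

Split $\supp(p)$ into its connected components. Each component $S$ is
factorizable, and different components have disjoint output sets. Since
$v(p)=0$, the ratio $pV/Q$ is constant on $\N(x)$ for every $x\in S$, and hence
on $\N(S)$. Thus $p(\cdot|S)$ is a tile, and $\bar P$ is a mixture of tiles.
The tiles with a given support form a convex set, so grouping by support makes
the mixture finite.\qed

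\section{Proof of Theorem~\ref{thm:tasks}}
\label{sec:tasks}
\subsection{The Direct Part}
In this subsection $(X^n,Y^n)$ is the source. Let $H_\alpha(X|Y)<R'<R$. The
encoder sends the type of $X^n$ and its bin, where the words are assigned
independently and uniformly to $M=\lceil e^{nR'}\rceil$ bins. For large $n$ the
rate is below $R$.

By~\eqref{eq:fact}, all words $x^n$ of a given type with $P^n(x^n,Y^n)>0$ have
the same value of $P^n(x^n,Y^n)$. Given $(X^n,Y^n)$, the number
$T=|\mathcal{L}|-1$ is therefore binomial with mean at most
\begin{equation}
\mu=\frac1M\sum_{x^n}\Bigl(\frac{P^n(x^n,Y^n)}{P^n(X^n,Y^n)}\Bigr)^\alpha,
\end{equation}
and $\E[\mu^\rho]=M^{-\rho}e^{n\rho H_\alpha(X|Y)}\to0$. The conditional
$\rho$-th moment of $T$ is at most $\mu^\rho$ if $\rho\leq1$, by Jensen's
inequality. It is at most a constant times $\mu+\mu^\rho$ if $\rho>1$, by
Rosenthal's inequality. In both cases $\E[T^\rho]\to0$. Since
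$(1+T)^\rho\leq1+2^\rho T^\rho$ for integers $T\geq0$, some sequence of
assignments has $\E[|\mathcal{L}|^\rho]\to1$.

\subsection{The Converse}
Take $w=P$, and let $Q(y)$ be proportional to
$(\sum_xP(x,y)^\alpha)^{1+\rho}$. Let $P^\star$ be the PMF proportional to
$\kappa$. Substitution gives
\begin{gather}
\Bigl(\sum_x\kappa(x)\Bigr)^{1+\rho}=e^{\rho H_\alpha(X|Y)},\\
P^\star(x)V(y|x)=Q(y)B(x|y).\label{eq:backward}
\end{gather}
Choose types $P_n\to P^\star$. An encoder with $M$ descriptions splits the type
class of $P_n$ into at most $M$ nonempty cells $\A$. This class has probability
$e^{-o(n)}$ under $(P^\star)^n$, so by convexity
\begin{equation}
\sum_{\A}\kappa(\A)^{1+\rho}\geq M^{-\rho}e^{n\rho H_\alpha(X|Y)-o(n)}.
\end{equation}
On the other hand, $\sum_{\A}\Gamma(\A)\leq\E[|\mathcal{L}|^\rho]$.
With~\eqref{eq:basic} this gives $\Rt\geq H_\alpha(X|Y)$, which completes the
proof of Part~1.

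If $\Rt=H_\alpha(X|Y)$, then for infinitely many $n$ there are encoders with
$M\leq e^{nH_\alpha(X|Y)+o(n)}$ and $\E[|\mathcal{L}|^\rho]\leq2$. One of their
cells satisfies~\eqref{eq:hyp}. Proposition~\ref{prop:rigid} gives
$P^\star=\sum_jt_jp_j$ with tiles $p_j$ and $t_j>0$. By~\eqref{eq:tile}
and~\eqref{eq:backward}, the functions $g_j=t_jp_j/P^\star$ satisfy Part~2.

\subsection{Almost Every Source}
By Part~1 we need only treat a support graph with a cycle. Suppose that
$\Rt=H_\alpha(X|Y)$. After discarding a null set of sources, each $S_j$ in
Part~2 spans a tree. Let $S$ be one that contains a task of the cycle. It is
not a whole component, so some $y_0\in\N(S)$ has a neighbor outside $S$.
Rescaling $g_j$ gives a function $g$ with support $S$ such that
\begin{equation}
\label{eq:treeeq}
\sum_xg(x)B(x|y)=1,\quad y\in\N(S).
\end{equation}
Root the tree at $y_0$. Every $x\in S$ has a child $y$, because
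$|\N(x)|\geq2$, and~\eqref{eq:treeeq} at that child determines $g(x)$ from the
values of $g$ deeper in the tree. So $g$ is determined by $S$ and by the
columns of $P$ other than $y_0$. At $y_0$, \eqref{eq:treeeq} reads
$\sum_x(g(x)-1)P(x,y_0)^\alpha=0$. This is a linear equation in the numbers
$P(x,y_0)^\alpha$, and it is nontrivial because the neighbor outside $S$ has
coefficient $-1$. The equations are unchanged when $P$ is scaled, so we may
ignore its normalization. By Fubini's theorem each of the finitely many choices
of $(S,y_0)$ occurs only on a null set.\qed

\section{Proof of Theorem~\ref{thm:channels}}
\label{sec:channels}
We use the dual expression for the cutoff rate~\cite{csiszar}:
$e^{\Rc(S)}$ is the minimum of $\sum_yq(y)$ over all $q\geq0$ satisfying
\begin{equation}
\label{eq:dual}
\sum_yW(y|x)^\alpha q(y)^{1-\alpha}\geq1,\quad x\in S.
\end{equation}
The minimizer $q_S$ is unique. Indeed, if two minimizers differed at $y$, then
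their average would satisfy strictly every constraint involving $y$, and it
could be lowered there. Write $q=q_{\X}$ and $Q=e^{-\Rc}q$.

The restriction of $q$ to $\N(S)$ satisfies~\eqref{eq:dual}, so
$e^{\Rc(S)}\leq q(\N(S))$. Summing with the weights in~\eqref{eq:Rf} gives
$\Rf\leq\Rc$.

\subsection{The Converse}
Suppose that $C_\ell=\Rc$. Then there are codes of lengths $n\to\infty$ whose
rates tend to $\Rc$ and whose list moments are at most two. With
$w(x,y)=W(y|x)$, the list moment of a code is its $\Gamma$ divided by its size.
Keeping the codewords of the most frequent type and passing to a subsequence,
we obtain families $\A_n$ of types $P_n\to\bar P$ with
\begin{equation}
\label{eq:codes}
|\A_n|=e^{n\Rc+o(n)},\qquad\Gamma(\A_n)\leq e^{o(n)}|\A_n|.
\end{equation}

Since $Q$ may have zeros, we first apply~\eqref{eq:basic} with the mixture
$Q_t$ of $Q$ and the uniform PMF in which the latter has weight $t>0$. In view
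of~\eqref{eq:codes} this gives
\begin{equation}
\sum_x\bar P(x)\log\sum_yW(y|x)^\alpha\bigl(e^{\Rc}Q_t(y)\bigr)^{1-\alpha}\leq0.
\end{equation}
As $t\to0$, each logarithm is at least $-O(t)$ by~\eqref{eq:dual}. It is at
least a positive multiple of $t^{1-\alpha}$ if~\eqref{eq:dual} is strict for
$x$ or if $Q$ vanishes somewhere on $\N(x)$. So for every
$x\in\supp(\bar P)$ we have equality in~\eqref{eq:dual} and
$\N(x)\subseteq\supp(Q)$.

Delete from $w$ the columns on which $Q$ vanishes. This does not increase
$\Gamma$, and it deletes only zeros from the rows in $\supp(\bar P)$.
By~\eqref{eq:dual}, $\kappa(x)\geq e^{-(1-\alpha)\Rc}$ for all $x$. Thus no row
becomes zero, and~\eqref{eq:codes} implies~\eqref{eq:hyp}.
Proposition~\ref{prop:rigid} gives $\bar PV=Q$ and $\bar P=\sum_jt_jp_j$, where
$t_j>0$ and the $p_j$ are tiles with distinct supports $S_j$.

We claim that if a PMF $p$ with support $S\subseteq\supp(\bar P)$
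satisfies~\eqref{eq:tile}, then
\begin{equation}
\label{eq:restrict}
q_S=q\cdot1_{\N(S)}.
\end{equation}
For $x\in S$ we have $V(y|x)=W(y|x)^\alpha q(y)^{1-\alpha}$. Let $q'$
satisfy~\eqref{eq:dual}. Averaging the constraints over $p$ and using Jensen's
inequality gives
\begin{equation}
1\leq\sum_{y\in\N(S)}\frac{q(y)}{q(\N(S))}
\Bigl(\frac{q'(y)}{q(y)}\Bigr)^{1-\alpha}
\leq\Bigl(\frac{q'(\N(S))}{q(\N(S))}\Bigr)^{1-\alpha}.
\end{equation}
Hence the restriction of $q$ is a minimizer, which proves~\eqref{eq:restrict}.

Put $\omega_j=t_j/Q(\N(S_j))$. The identity $\bar PV=Q$ becomes
\begin{equation}
\label{eq:cover}
\sum_{j:\,y\in\N(S_j)}\omega_j=1,\quad y\in\supp(Q),
\end{equation}
and the sum is zero for all other $y$. These weights are thus admissible
in~\eqref{eq:Rf}. By~\eqref{eq:restrict},
$\sum_j\omega_je^{\Rc(S_j)}=\sum_jt_je^{\Rc}=e^{\Rc}$. So $\Rf=\Rc$, which
proves Part~1.

\subsection{Almost Every Channel}
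Conditions (b) and (c) are equivalent for almost every channel by
Section~\ref{sec:notation}, and (b) implies (a) by~\eqref{eq:telatar}. Suppose
that (a) holds and (b) fails. Applying~\eqref{eq:restrict} to $p=\bar P$ gives
$\Rc(\supp(\bar P))=\Rc$. So $\supp(\bar P)$ contains the inputs of a cycle
with nonzero imbalance.

Some input $x$ of this cycle satisfies
\begin{equation}
\label{eq:deficient}
\sum_{j:\,x\in S_j}\omega_j<1.
\end{equation}
Otherwise, by~\eqref{eq:cover}, every $S_j$ that reaches an output of an input
of the cycle would contain that input. A set $S_j$ containing one input of the
cycle would then contain them all, although it is factorizable.

By~\eqref{eq:cover} and~\eqref{eq:deficient}, each $y\in\N(x)$ lies in
$\N(S_y)$ for some $S_y\in\{S_j\}$ with $x\notin S_y$. By~\eqref{eq:restrict}
and equality in~\eqref{eq:dual},
\begin{equation}
\label{eq:coincidence}
\sum_{y\in\N(x)}W(y|x)^\alpha\,q_{S_y}(y)^{1-\alpha}=1.
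\end{equation}
The numbers $q_{S_y}(y)$ are positive. They depend only on the rows of $W$
other than $x$, and they do so continuously because the minimizers are unique.
For fixed other rows, the left side of~\eqref{eq:coincidence} is a strictly
concave function of $W(\cdot|x)$. This row ranges over a simplex of dimension
$|\N(x)|-1\geq1$, so the solutions form a null set. There are finitely many
choices of $x$ and $(S_y)$, and Fubini's theorem completes the proof.\qed

\section{The Noisy Typewriter}
\label{sec:typewriter}
\subsection{Positive Moments}
Let $\epsilon\neq1/2$. By uniqueness and symmetry, the PMF $Q$ of
Section~\ref{sec:channels} is uniform. So $V$ is a noisy typewriter with some
parameter $\epsilon'\neq1/2$. The connected factorizable sets are the arcs of
$k\leq m-1$ inputs. A tile on such an arc would make $1-\epsilon'+\epsilon'z$ a
factor of $1+z+\cdots+z^k$. This is impossible, because its root is not on the
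unit circle. Thus there are no tiles, whereas Section~\ref{sec:channels} shows
that $C_\ell=\Rc$ requires one. This proves Part~1 of
Theorem~\ref{thm:typewriter}.

\subsection{Zero Undetected Errors}
For $\rho=0$ the channel law itself need not factorize. It is enough that a
weighted geometric mean of the laws seen by the layers of a superposition code
does.

\begin{lemma}
\label{lem:layers}
Let $U_1,\ldots,U_L$ be finite chance variables such that each determines its
predecessors and $U_L$ determines $X$. Let $Y$ be the output of $W$ with input
$X$. Suppose that there are positive weights $\lambda_k$ and functions $a$ and
$b$ such that, with probability one,
\begin{equation}
\label{eq:layers}
\sum_{k=1}^L\lambda_k\log P_{Y|U_k}(Y|U_k)=a(U_L)+b(Y).
\end{equation}
Then $C_{\textnormal{0-u}}\geq I(X;Y)$.
\end{lemma}

\begin{proof}
Let $U_0$ be constant, fix $\delta>0$, and put $I_k=I(U_k;Y|U_{k-1})$ and
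$R_k=\max(I_k-\delta,0)$. Choose types on the support of $U_L$ that converge to
its law. Build a random tree in which each node of level $k-1$ has
$\lceil e^{nR_k}\rceil$ children. Their words are drawn independently and
uniformly from the conditional type class given the word of the parent. The
leaves are the messages, and the rate is at least $I(X;Y)-L\delta$.

Choose $\eta_n\to0$ so slowly that, with probability tending to one, the joint
type of the sent leaf and the output is within $\eta_n$ of $P_{U_LY}$. Suppose
that this holds and that another leaf could also have produced the output. Let
$l$ be the first level at which the two paths differ, so that
$R_l=I_l-\delta$. Let primes refer to the joint type of the other leaf and the
output. This type is supported within the support of $P_{U_LY}$, and its
marginals on $U_L$ and on $(U_{l-1},Y)$ are within $o(1)$ of the true ones.

By~\eqref{eq:layers}, $\sum_{k\geq l}\lambda_k\log P_{Y|U_k}$ is a function of
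$U_L$ plus a function of $(U_{l-1},Y)$. Bounding entropy by cross-entropy
therefore gives
\begin{align}
\sum_{k\geq l}\lambda_kH'(Y|U_k)
&\leq-\sum_{k\geq l}\lambda_k\E'[\log P_{Y|U_k}(Y|U_k)]\notag\\
&=\sum_{k\geq l}\lambda_kH(Y|U_k)+o(1).
\end{align}
So $H'(Y|U_k)\leq H(Y|U_k)+o(1)$ for some $k\geq l$, and for large $n$
\begin{equation}
\label{eq:event}
I'(U_k;Y|U_{l-1})\geq R_l+\cdots+R_k+\delta/2.
\end{equation}

Given the sent path and the output, the word of a level-$k$ node that branches
off at level $l$ is uniform on its conditional type class given the sent word
of level $l-1$. It satisfies~\eqref{eq:event} with probability at most
$e^{-n(R_l+\cdots+R_k+\delta/2)+o(n)}$. There are at most
$2^Le^{n(R_l+\cdots+R_k)}$ such nodes. By the union bound, the probability that
the list is not a singleton tends to zero.
\end{proof}

We now prove Part~2 of Theorem~\ref{thm:typewriter}. For $\epsilon=1/2$ apply
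the lemma with $L=1$ and $U_1=X$ uniform. Relabeling exchanges $\epsilon$ and
$1-\epsilon$, so assume that $\epsilon<1/2$, and put
$c=\log((1-\epsilon)/\epsilon)>0$.

Since $m\geq6$ is composite, it has a divisor $k$ with $3\leq k\leq m/2$. Let
$p$ be the PMF on $\mathbb{Z}_m$ of period $k$ that is proportional to
$(1,10,100,1,\ldots,1)$ on each period. Define
\begin{equation}
t_x=\frac{p(x+1)(1-\epsilon)}{p(x)\epsilon},
\end{equation}
and let $A_x=\log(1+t_x)$ and $B_x=\log(1+1/t_x)$. As $\epsilon\to1/2$, the
product of $B_x/A_x$ over one period tends to
\begin{equation}
\Bigl(\frac{\log1.1}{\log11}\Bigr)^2\frac{\log101}{\log1.01}<0.74.
\end{equation}
For $\epsilon$ near $1/2$ the series
\begin{equation}
s_x=\frac{c}{A_x}\sum_{i=0}^\infty\prod_{l=1}^{i}\frac{B_{x-l}}{A_{x-l}}
\end{equation}
therefore converges, and $0<s_x<1$ because $c\to0$. The sequence $s_x$ has
period $k$ and satisfies
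\begin{equation}
\label{eq:balance}
s_xA_x-s_{x-1}B_{x-1}=c.
\end{equation}

For $0\leq t<1$ let $\mathcal{C}_t(x)$ be the component of $x$ in the graph on
$\mathbb{Z}_m$ whose edges are the pairs $\{x',x'+1\}$ with $s_{x'}>t$. By
periodicity the edges disappear at least two at a time, so the endpoints of a
missing edge lie in different components.

Let $X_0\sim p$, let $D$ be independent of $X_0$ and uniform on
$\mathbb{Z}_m$, and set $X=X_0+D$ and $U(t)=(D,\mathcal{C}_t(X_0))$. As $t$
increases, $U(t)$ runs through finitely many successively finer chance
variables, and the last one determines $X$. Take these as the layers, with
weights equal to the lengths of the corresponding intervals of $t$.

Condition on $D=0$; the other values are translates. Let $X_0=x$. The
conditional probability of the output $x+1$ given $U(t)$ is
$p(x)\epsilon/p(\mathcal{C}_t(x))$, multiplied by $1+t_x$ when $t<s_x$. That of
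the output $x$ is $p(x)(1-\epsilon)/p(\mathcal{C}_t(x))$, multiplied by
$1+1/t_{x-1}$ when $t<s_{x-1}$. The values of the left side
of~\eqref{eq:layers} at these two outputs thus differ by
$s_xA_x-s_{x-1}B_{x-1}-c$, which is zero by~\eqref{eq:balance}.
So~\eqref{eq:layers} holds with $b=0$. Since $X$ is uniform,
Lemma~\ref{lem:layers} gives
$C_{\textnormal{0-u}}\geq\log m-h(\epsilon)=C$.\qed

\appendix[Proof of Lemma~\ref{lem:pin}]
For uniformly random disjoint $\{i\}$, $J$, and $K$ with $|J|=j$ and $|K|=k$,
define
\begin{align}
a(j,k)&=H(X_i|Y_{\Jc},X_K),\\
b(j,k)&=H(Y_i|Y_{\Jc\setminus\{i\}},X_K),
\end{align}
both conditional on $(i,J,K)$. They lie in $[0,L]$, where
$L=\log(|\X||\Y|)$. Both are nondecreasing in $j$, and $a$ is nonincreasing in
$k$. By the chain rule,
\begin{equation}
\label{eq:chain}
\sum_{t<k}\bigl(a(j,t)-a(0,t)\bigr)=I(X_K;Y_J|Y_{\Jc})\leq jL.
\end{equation}

Fix an integer $r\geq\max(2,4L/\eta)$, and let $N=r^{r+2}$ and
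$k_\star=\lfloor(n-1)/N^r\rfloor$. We make three choices by the pigeonhole
principle. First choose $k_0$ among $k_\star,k_\star N,\ldots,k_\star N^{r-1}$
with
\begin{equation}
\label{eq:ph1}
a(0,k_0)-a(0,Nk_0)\leq L/r.
\end{equation}
Next put $j_0=k_0r^r$, and use~\eqref{eq:chain} to choose $k$ with
$k_0\leq k<k_0+rj_0$ and
\begin{equation}
\label{eq:ph2}
a(j_0,k)-a(0,k)\leq L/r.
\end{equation}
Finally choose $j$ among $k_0r,k_0r^2,\ldots,j_0$ with
\begin{equation}
\label{eq:ph3}
b(j,k)-b(j/r,k)\leq L/r.
\end{equation}
All these quantities are defined because $k_0+(r+1)j_0\leq Nk_0\leq n-1$.
Moreover, $j\geq k_\star\geq n/(2N^r)$ for large $n$.

By the chain rule, $H(X_J|Y^n,X_K)\geq j\,a(0,Nk_0)$. Let $K_0$ be a random
subset of $K$ of size $k_0$. Then $H(X_J|Y^n,X_{K_0})\leq j\,a(0,k_0)$, so
by~\eqref{eq:ph1}
\begin{equation}
I(X_J;X_K|Y^n)\leq k_0L+jL/r\leq2jL/r.
\end{equation}
This proves~\eqref{eq:pin1}. The left side of~\eqref{eq:pin2} is the sum of two
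terms. The first is
\begin{multline}
\sum_{i\in J}H(Y_i|\Omega)-H(Y_J|\Omega)\\
=\sum_{t<j}\bigl(b(j-1,k)-b(t,k)\bigr)\leq2jL/r,
\end{multline}
where we used~\eqref{eq:ph3} for $t\geq j/r$ and the bound $L$ for $t<j/r$. The
second is
\begin{multline}
\sum_{i\in J}H(X_i|Y_i,\Omega)-H(X_J|Y^n,X_K)\\
\leq j\bigl(a(j_0,k)-a(0,Nk_0)\bigr)\leq2jL/r,
\end{multline}
by~\eqref{eq:ph1} and~\eqref{eq:ph2}. Since $4L/r\leq\eta$, this
proves~\eqref{eq:pin2}.\qed

\end{document}
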